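\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\im}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}

\begin{document}
\title{Exact scaling forms for the restoration of space-inversion symmetry of free fermions on honeycomb lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entanglement asymmetry for space inversion after the sublattice imbalance $M$ of free fermions on a honeycomb lattice is switched off. The subsystem is a stripe of length $\ell$ and circumference $L_y$. Our scaling forms are proved uniformly in time and for every real R\'enyi index $n\geq1$, without replicas or the quasiparticle picture. For fixed odd $L_y$, the asymmetry becomes a function of $t/\ell^2$ built from the eigenvalues of the sine kernel. This function differs from the known quasiparticle formula, and its von Neumann tail is $t^{-1}$ rather than $t^{-1}\ln t$. In the two-dimensional limit, nearly flat bands delay the restoration until $t\sim M^2\ell^2L_y\ln L_y$, and the asymmetry becomes that of one displaced thermal oscillator. For even $L_y$ and any finite $\ell$, it approaches a periodic function, which we obtain in closed form. We also prove that the quasiparticle formula becomes exact for weak quenches when $L_y$ is not divisible by three, and that this condition cannot be dropped.
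\end{abstract}
\maketitle

\section{Introduction}
After a quantum quench, a finite part of an extended system usually loses its memory of the symmetries broken by the initial state. The entanglement asymmetry~\cite{ares} measures this loss at the level of the reduced density matrix. It has been used both to compare rates of symmetry restoration and to detect cases in which restoration fails~\cite{lack}. In integrable systems, its time dependence is normally obtained from the quasiparticle picture~\cite{cc}, by counting the entangled pairs that are still inside the subsystem.

Finite groups pose a particular difficulty. Their asymmetry is bounded by the logarithm of the order of the group, and large subsystems saturate this bound~\cite{ferro}. Recent work avoids the saturation by turning to an extensive quantity based on the fidelity~\cite{kusuki}. The asymmetry itself leaves its maximum only when a number of order one of symmetry-breaking pairs remains. A formula for the extensive part of the logarithm of the charged moments does not control that stage. Neither does the hydrodynamic argument that the asymmetric part of the state is effectively pure~\cite{travaglino}.

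Space inversion on the honeycomb lattice was studied by Hara, Endo, and Yamashika~\cite{hara}, whose work is the closest to ours. From the quasiparticle picture they obtained a formula for the asymmetry of a stripe at integer R\'enyi index, compared it with numerical data, and continued it to the von Neumann case. It predicts restoration for odd circumference $L_y$, and a plateau caused by a flat band for even $L_y$.

Here we solve the same problem without these assumptions and obtain four results on the dynamics. First, at fixed imbalance $M$ and fixed odd $L_y$, the exact large-$\ell$ asymmetry is given by Eq.~\eqref{eq:main1}. The error of the quasiparticle formula does not vanish in this limit, and for strong quenches it approaches $\ln2$, the whole range of the asymmetry. Second, that formula is exact in the limit $M\to0$ if the allowed momenta miss the Dirac points, Eq.~\eqref{eq:main2}. Third, for even $L_y$ and finite $\ell$, the plateau is replaced by an undamped oscillation, Eq.~\eqref{eq:main3}. Fourth, when both $\ell$ and an odd $L_y$ diverge, a longer time scale and a different scaling function appear, Eq.~\eqref{eq:main4}.

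Several ingredients have precedents. The algebraic relaxation of free-fermion reduced density matrices was analyzed in Ref.~\cite{fagotti}. The spectrum of the sine kernel~\cite{slepian} is familiar from ground-state entanglement~\cite{eisler}. We compare Gaussian states by the purification method of Powers and St{\o}rmer~\cite{powers}. Our oscillator limit is a version of quantum local asymptotic normality, which is known for identical independent copies~\cite{guta} and was implemented with an exchange unitary in Ref.~\cite{yamaguchi}. The modes in our problem are not identical copies, so we prove the version that we need.

Section~\ref{sec:setup} defines the quench, and Sec.~\ref{sec:method} presents the method. We treat the ground state in Sec.~\ref{sec:gs}, quenches of fixed strength in Sec.~\ref{sec:quench}, and weak quenches in Sec.~\ref{sec:weak}. Section~\ref{sec:flat} deals with flat and nearly flat bands, and Sec.~\ref{sec:concl} concludes. The technical statements are proved in the appendixes. The hopping amplitude, the lattice constant, and $\hbar$ are set to one.

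\section{System setup and definition of entanglement asymmetry}\label{sec:setup}
We use the brickwork coordinates and the subsystem of Ref.~\cite{hara}. The Hamiltonian is
\begin{equation}
H_M=-\sum_{\mathbf i\in\Lambda_{\rm A}}\sum_{\nu=1}^3(a_{\mathbf i}^\dag b_{\mathbf i+\mathbf d_\nu}+{\rm H.c.})
+M\sum_{\mathbf i\in\Lambda_{\rm A}}a_{\mathbf i}^\dag a_{\mathbf i}
-M\sum_{\mathbf i\in\Lambda_{\rm B}}b_{\mathbf i}^\dag b_{\mathbf i},
\end{equation}
with $\mathbf d_1=-\mathbf d_2=(1,-1)/2$ and $\mathbf d_3=-(1,1)/2$. The unit cell is $\Psi_{\mathbf i}=(a_{\mathbf i},b_{\mathbf i+\mathbf d_2})^T$. The lattice is infinite along $x$ and has period $L_y$ along $y$. The system starts in the half-filled ground state of $H_M$, with $M>0$, and evolves with $H_{M=0}$.

Subsystem $A$ consists of $\ell$ consecutive rings of cells. The inversion $\mathcal P$ about its center exchanges the sublattices and maps $H_M$ to $H_{-M}$. With $\rho_+=\rho_A(t)$ and $\rho_-=\mathcal P\rho_A(t)\mathcal P^{-1}$, the entanglement asymmetry is
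\begin{equation}
\Delta S_A^{(n)}(t)=S_n\Big(\frac{\rho_++\rho_-}{2}\Big)-S_n(\rho_+),\qquad S_n(\rho)=\frac{\ln\Tr\rho^n}{1-n},
\label{eq:def}
\end{equation}
where $S_1$ is the von Neumann entropy. It lies in $[0,\ln2]$~\cite{ferro}. The index $n\geq1$ is an arbitrary fixed real number.

At transverse momentum $k_y\in(-\pi,\pi]$, the hopping between the sublattices is $-e^{-\im k_y/2}(g+e^{\im q})$, where $g=2\cos(k_y/2)\in[0,2]$ and $q=k_x-k_y/2$. On-site phase changes, which do not affect Eq.~\eqref{eq:def}, turn each such sector into a chain with post-quench Bloch Hamiltonian
\begin{equation}
h(q)=\begin{pmatrix}0&g+e^{\im q}\\ g+e^{-\im q}&0\end{pmatrix},\qquad g+e^{\im q}=\varepsilon e^{\im\phi},\qquad \varepsilon=\sqrt{1+g^2+2g\cos q}.
\end{equation}
The eigenvectors $u_\pm=(1,\pm e^{-\im\phi})^T/\sqrt2$ have energies $\pm\varepsilon$. The flat sector $g=0$ exists for even $L_y$, and the Dirac sectors $g=1$ exist when three divides $L_y$. We write
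\begin{equation}
s=\frac{\varepsilon}{\sqrt{\varepsilon^2+M^2}},\qquad c=\frac{M}{\sqrt{\varepsilon^2+M^2}}.
\end{equation}

In this notation, the quasiparticle formula of Ref.~\cite{hara} is
\begin{equation}
\Delta S_A^{(n)}(t)\simeq H^{(n)}(X(t)),\qquad
\ln X(t)=\frac12\sum_{k_y}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,(\ell-2t|\varepsilon'|)_+\ln s^2.
\label{eq:qp}
\end{equation}
Here $(x)_+=\max(x,0)$, and $H^{(n)}(X)$ is the R\'enyi entropy of the probabilities $(1\pm X)/2$. It equals the asymmetry of two pure states with overlap $X$.

\section{Dimensional reduction and comparison of Gaussian states}\label{sec:method}
The states $\rho_\pm$ are Gaussian, so they are fixed by their correlation matrices $\Gamma=2\langle\Psi\Psi^\dag\rangle-1$~\cite{peschel}. Let $\T[f]_{xy}=\int\frac{dq}{2\pi}e^{\im q(x-y)}f(q)$ for $1\leq x,y\leq\ell$. The initial symbols are $(h\pm M\sigma_z)/\sqrt{\varepsilon^2+M^2}$, and $\sigma_z$ anticommutes with $h$. As in Ref.~\cite{hara}, this gives
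\begin{equation}
\Gamma_\pm=D\pm V,\qquad D=\bigoplus_{k_y}\T[sh/\varepsilon],\qquad V=\bigoplus_{k_y}V_g,\qquad V_g=\T[c\,\sigma_ze^{2\im th}].
\label{eq:DV}
\end{equation}
We denote the operator norm by $\|\cdot\|$ and the Schatten norms by $\|\cdot\|_p$. Since $\varepsilon\leq3$, we have $\|D\|\leq3/\sqrt{9+M^2}<1$ for all $\ell$ and $L_y$.

In place of charged moments we use the normalized powers $\omega_\pm=\rho_\pm^n/\Tr\rho_\pm^n$, which are again Gaussian. Because $\rho_+$ and $\rho_-$ have the same spectrum, $\Delta S_A^{(n)}=I_n(\omega_+,\omega_-)$, where
\begin{equation}
I_n=\frac{n}{1-n}\ln\Big\|\frac{\omega_+^{1/n}+\omega_-^{1/n}}{2}\Big\|_n\quad(n>1),\qquad
I_1=S_1\Big(\frac{\omega_++\omega_-}{2}\Big)-\frac{S_1(\omega_+)+S_1(\omega_-)}{2}.
\label{eq:In}
\end{equation}
This is the R\'enyi--Holevo information of order $1/n$~\cite{koenig}, and it is defined for any two states. It vanishes for equal states and equals $\ln2$ for orthogonal ones. It is unchanged by a common unitary or a common tensor factor.

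Two further properties follow from known inequalities. First, $I_n$ cannot increase under a partial trace. Indeed, the norm in Eq.~\eqref{eq:In} is the maximum of $\frac12\sum_\pm\Tr\omega_\pm^{1/n}\chi^{1-1/n}$ over states $\chi$, and a partial trace cannot decrease these terms~\cite{petz}. For $n=1$ one uses the monotonicity of the relative entropy. Second, $I_n$ is uniformly continuous in the trace norm, independently of the dimension. For $n>1$ this holds because the norm in Eq.~\eqref{eq:In} is at least $1/2$ and positive operators obey~\cite{ando}
\begin{equation}
\|Y^{1/n}-Y'^{1/n}\|_n^n\leq\|Y-Y'\|_1.
\label{eq:bks}
\end{equation}
For $n=1$, moving both states by at most $\epsilon$ changes $I_1$ by $O(\epsilon\ln\epsilon^{-1})$, with a universal constant~\cite{winter}.

Appendixes~\ref{app:I} and~\ref{app:III} prove the following statements. They apply to arbitrary sequences of correlation matrices $\Gamma_\pm=D\pm V$, whose dimension may grow. In them, $\beta<1$ is a constant.

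\medskip\noindent
\textbf{(I) Continuity.} The normalized powers associated with two correlation matrices satisfy
\begin{equation}
\|\omega-\omega'\|_1\leq\frac{\pi n}{2}d(\Gamma,\Gamma'),\qquad
d^2=\|\Gamma-\Gamma'\|_2^2+\big\|\sqrt{1-\Gamma^2}-\sqrt{1-\Gamma'^2}\big\|_2^2.
\label{eq:d}
\end{equation}
If $\Gamma=D\pm V$ with $\|D\|\leq\beta$ and $\|V\|_2$ bounded, then $d^2\leq C(\epsilon+\epsilon^2)$, where $\epsilon=\|\Gamma-\Gamma'\|_2$ and $C$ depends only on these two bounds.

\medskip\noindent
\textbf{(II) Saturation.} If $\|V\|_2\to\infty$ and $\|\{D,V\}\|_2\leq2\beta\|V\|_2$, then $I_n\to\ln2$. The second condition is automatic when $\|D\|\leq\beta$.

\medskip\noindent
\textbf{(III) Oscillator limit.} Let $\bar s=\tanh\gamma\in(0,1]$. Suppose that there are matrices $Q$ with $\|Q\|\to0$, $\|Q\|_2^2\to\Lambda\in(0,\infty)$, and
\begin{equation}
\|V-Q-Q^\dag\|_2+\|DQ+\bar sQ\|_2+\|QD-\bar sQ\|_2\to0.
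\label{eq:IIIhyp}
\end{equation}
Suppose also that either $\|D\|\leq\beta$, or $\bar s=1$ and $\|\{D,V\}\|_1\to0$. Then
\begin{equation}
I_n\to B_n\Big(\gamma,\frac{\Lambda\tanh n\gamma}{4\bar s^2}\Big).
\label{eq:III}
\end{equation}
Here $B_n(\gamma,\alpha^2)$ is the asymmetry~\eqref{eq:def} of the two displaced thermal states of one bosonic mode $\sfa$,
\begin{equation}
\rho_\pm\propto e^{\pm\alpha(\sfa^\dag-\sfa)}\,e^{-4\gamma\sfa^\dag\sfa}\,e^{\mp\alpha(\sfa^\dag-\sfa)}.
\label{eq:osc}
\end{equation}

The function $B_n$ is continuous in $\alpha$, vanishes at $\alpha=0$, and tends to $\ln2$ as $\alpha\to\infty$. The standard overlaps of these states give
\begin{equation}
B_2(\gamma,\alpha^2)=\ln\frac{2}{1+e^{-4\alpha^2\tanh2\gamma}},\qquad B_n(\infty,\alpha^2)=H^{(n)}(e^{-2\alpha^2}).
\label{eq:B}
\end{equation}

To apply (I)--(III) we need estimates on $V_g$, which are derived in Appendix~\ref{app:T}. Since $\sigma_zu_\pm=u_\mp$,
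\begin{equation}
V_g=Q_g+Q_g^\dag,\qquad Q_g=\T[c\,e^{2\im t\varepsilon}u_-u_+^\dag].
\end{equation}
Let $\Sigma_g=\T[h/\varepsilon]$. As $\ell\to\infty$,
\begin{gather}
\|Q_g\|_2^2=[1+o(1)]\int\frac{dq}{2\pi}\,c^2(\ell-2t|\varepsilon'|)_+\asymp M^2\min\Big(\ell,\frac{\ell^2}{gt}\Big),
\label{eq:norm}\\
\|\Sigma_gQ_g+Q_g\|_2+\|Q_g\Sigma_g-Q_g\|_2=o(\|Q_g\|_2).
\label{eq:band}
\end{gather}
Both relations are uniform in $t\geq0$, in bounded $M$, and in $g$ bounded away from $1$. The symbol $\asymp$ means equality up to factors bounded above and below. Equation~\eqref{eq:band} gives $(1-\Sigma_g)V_g=2Q_g+o(\|Q_g\|_2)$, and hence $\|V_g\|_2\asymp\|Q_g\|_2$. At fixed $M$ we also have, for every $\ell$ and all $0<g\leq2$,
\begin{equation}
\|V_g\|_2^2\leq \frac{C\ell^2}{gt}\qquad(gt\geq6\ell).
\label{eq:vdc}
\end{equation}

At late times only the band edges matter. We label them by $r=(k_y,q_r)$ with $q_r\in\{0,\pi\}$, and a subscript $r$ denotes evaluation there. Their energies, effective masses, and mode numbers are
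\begin{equation}
\varepsilon_r=|1+g\cos q_r|,\qquad m_r=\frac{1}{|\varepsilon_r''|}=\frac{\varepsilon_r}{g},\qquad N_r=\frac{m_r\ell^2}{4\pi t}.
\end{equation}
Dirac points are not stationary points and are omitted from this list. For $gt\geq\ell^{7/5}$, with the same uniformity as in Eq.~\eqref{eq:norm},
\begin{equation}
Q_g=\sum_{q_r=0,\pi}c_r\,Z_r\otimes u_{r-}u_{r+}^\dag+o\Big(\frac{M\ell}{\sqrt{gt}}\Big),\qquad
[Z_r]_{xy}=\frac{\sqrt{N_r}}{\ell}\,e^{\im\varphi_r+\im q_r(x-y)}e^{\pm\im\pi N_r(x-y)^2/\ell^2}.
\label{eq:fresnel}
\end{equation}
The error is measured in $\|\cdot\|_2$, the phase $\varphi_r$ is independent of $x$ and $y$, and the sign is that of $-\varepsilon_r''$. At fixed $M$, the resulting expression for $V_g$ also holds for $g=1$, with $q_r=0$ only.

All statements of uniform convergence below are proved in the same way. We take an arbitrary sequence of parameters, and pass to a subsequence on which the scaling variable has a limit in $[0,\infty]$.

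\section{Entanglement asymmetry in the ground state}\label{sec:gs}
When three divides $L_y$, Eq.~\eqref{eq:qp} gives $X(0)\to e^{-\mu}$ for $\ell\to\infty$ at fixed $\mu=M\ell$~\cite{hara}. It therefore predicts $\Delta S_A^{(2)}(0)\simeq\mu$ for small $\mu$, which is a cusp at $M=0$. We show that the asymmetry is parametrically smaller there.

We have $\Delta S_A^{(2)}=\ln[2/(1+Z)]\leq1-Z^2$, where $Z=\Tr\rho_+\rho_-/\Tr\rho_+^2\in[0,1]$. Gaussian states satisfy $\Tr\rho_+\rho_-=\det[(1+\Gamma_+\Gamma_-)/2]$. Combining this with the identity
\begin{equation}
(1+\Gamma_-\Gamma_+)(1+\Gamma_+^2)^{-1}(1+\Gamma_+\Gamma_-)+4V(1+\Gamma_+^2)^{-1}V=1+\Gamma_-^2,
\end{equation}
we find $Z^2=\det(1-Y^\dag Y)$, where $Y=2(1+\Gamma_+^2)^{-1/2}V(1+\Gamma_-^2)^{-1/2}$ is a contraction. Thus $\Delta S_A^{(2)}\leq\|Y\|_2^2\leq4\|V\|_2^2$.

At $t=0$ we have $V_g=\T[c]\otimes\sigma_z$. In a Dirac sector, $c\leq\min(1,\pi M/2|p|)$ with $p=q-\pi$. We split the symbol at $|p|=1/\ell$. For the inner part we use $\|\T[f]\|_2\leq\ell\int\frac{dq}{2\pi}|f|$, which gives $O(\mu\ln(e/\mu))$. For the outer part we use $\|\T[f]\|_2^2\leq\ell\int\frac{dq}{2\pi}|f|^2$, which gives $O(\mu^2)$. The latter bound also covers the gapped sectors. Hence
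\begin{equation}
\Delta S_A^{(2)}(0)\leq C\mu^2\ln^2(e/\mu)\qquad(\mu=M\ell\leq1),
\label{eq:gs}
\end{equation}
where $C$ depends only on $L_y$. The cusp is therefore absent at every finite $\ell$, and also in the scaling limit at fixed $M\ell$.

\section{Quench dynamics of entanglement asymmetry}\label{sec:quench}
In this section $M>0$ and an odd $L_y$ are fixed. Multiples of three are allowed. Let $\mathcal S_N$ be the operator on $L^2[0,1]$ with the sine kernel
\begin{equation}
\mathcal S_N(\xi,\xi')=\frac{\sin\pi N(\xi-\xi')}{\pi(\xi-\xi')}.
\end{equation}
Its eigenvalues $\lambda_0(N)\geq\lambda_1(N)\geq\cdots$ lie in $(0,1)$ and sum to $N$~\cite{slepian}. To each band edge $r$ and each $j$ we attach two fermionic modes, with correlation matrices
\begin{equation}
s_r\sigma_z\pm\kappa_{rj}\sigma_x,\qquad\kappa_{rj}=c_r\sqrt{\lambda_j(m_r/4\pi\tau)}.
\label{eq:blocks}
\end{equation}
In a suitable basis of the sectors with zero, one, and two particles, their density matrices are
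\begin{equation}
\rho_\pm(s,\kappa)=\frac{1-\eta^2}{4}\oplus\frac{1+\eta^2+2s\sigma_z\pm2\kappa\sigma_x}{4}\oplus\frac{1-\eta^2}{4},\qquad\eta^2=s^2+\kappa^2.
\label{eq:pair}
\end{equation}
We define $F_n(\tau)$ as the limit $R\to\infty$ of the asymmetry~\eqref{eq:def} of the states $\bigotimes_r\bigotimes_{j<R}\rho_\pm(s_r,\kappa_{rj})$. Our first result is
\begin{equation}
\boxed{\ \lim_{\ell\to\infty}\ \sup_{t\geq0}\big|\Delta S_A^{(n)}(t)-F_n(t/\ell^2)\big|=0.\ }
\label{eq:main1}
\end{equation}

We first check that $F_n$ is well defined. Omitting a pair has the same effect as setting its $\kappa$ to zero, and $\sum\kappa_{rj}^2$ is finite. The limit in $R$ therefore exists by (I). Next, let $\mathcal K_N$ be the operator on $L^2[0,1]$ with kernel $\sqrt Ne^{\pm\im\pi N(\xi-\xi')^2}$. One integration shows that $\mathcal K_N^\dag\mathcal K_N$ is $\mathcal S_N$ conjugated by a phase factor, so the singular values of $\mathcal K_N$ are $\sqrt{\lambda_j(N)}$. They depend continuously on $N$ as a square-summable sequence, because $\mathcal K_N$ is continuous in $\|\cdot\|_2$. By (I) and (II), $F_n$ is then continuous on $[0,\infty]$, with $F_n(0)=\ln2$ and $F_n(\infty)=0$.

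To prove Eq.~\eqref{eq:main1}, let $t/\ell^2\to\tau$. If $\tau=0$, Eq.~\eqref{eq:norm} for the sector $g=2$ gives $\|V\|_2\to\infty$, and (II) applies. If $\tau=\infty$, Eq.~\eqref{eq:vdc} gives $\|V\|_2\to0$, and (I) applies.

For $0<\tau<\infty$, the matrix $Z_r$ is, up to phases, a discretization of $\mathcal K_{N_r}$. The singular functions of this operator are smooth. We sample the first $R$ left singular functions at $\xi=x/\ell$ and multiply them by $\ell^{-1/2}e^{\im\varphi_r+\im q_rx}u_{r-}$, which defines vectors $e^-_{rj}$. The right singular functions, multiplied by $\ell^{-1/2}e^{\im q_rx}u_{r+}$, define $e^+_{rj}$. Equation~\eqref{eq:fresnel} and the convergence of Riemann sums give
\begin{equation}
\Big\|V-\sum_{r}\sum_{j<R}\kappa_{rj}\big(|e^-_{rj}\rangle\langle e^+_{rj}|+{\rm H.c.}\big)\Big\|_2\leq2\sum_r\Big(\sum_{j\geq R}\kappa_{rj}^2\Big)^{1/2}+o(1).
\label{eq:trunc}
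\end{equation}

These finitely many vectors are asymptotically orthonormal. At one edge this follows from the Riemann sums and from $u_{r+}\perp u_{r-}$. For the two edges of one sector it follows from the alternating factor $(-1)^x$. We may therefore orthonormalize them at a cost $o(1)$. Their envelopes vary slowly, so Eq.~\eqref{eq:slow} gives $De^\pm_{rj}=\pm s_re^\pm_{rj}+o(1)$.

Let $D'$ be the compression of $D$ to the orthogonal complement of these vectors. We have shown that $\Gamma_\pm$ differs from
\begin{equation}
D'\oplus\bigoplus_{r}\bigoplus_{j<R}(s_r\sigma_z\pm\kappa_{rj}\sigma_x)
\end{equation}
by at most the right-hand side of Eq.~\eqref{eq:trunc}. The block $D'$ produces a common tensor factor and drops out of $I_n$. Applying (I), and letting first $\ell\to\infty$ and then $R\to\infty$, we obtain Eq.~\eqref{eq:main1}.

For $n=2$, Eq.~\eqref{eq:pair} gives $\Tr\rho_+\rho_-/\Tr\rho_+^2=1-4\kappa^2/(1+\eta^2)^2$. The scaling function is then expressed by Fredholm determinants,
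\begin{equation}
F_2=\ln2-\ln\bigg[1+\prod_r\det\bigg(1-\frac{4c_r^2\mathcal S_{N_r}}{(1+s_r^2+c_r^2\mathcal S_{N_r})^2}\bigg)\bigg].
\end{equation}
For general $n$, Appendix~\ref{app:tail} gives the behavior at large $\tau$,
\begin{equation}
F_n(\tau)=\frac{1}{4\pi\tau}\sum_rm_rc_r^2\,w_n(s_r)+o(\tau^{-1}),
\label{eq:tail}
\end{equation}
where
\begin{equation}
w_n(s)=\frac{n}{n-1}\,\frac{(1+s)^{2n-2}-(1-s)^{2n-2}}{s\,[(1+s)^n+(1-s)^n]^2},\qquad w_1(s)=\frac{\operatorname{artanh}s}{s}.
\end{equation}

We now compare with Eq.~\eqref{eq:qp}, which in the same limit gives $X\to\prod_rs_r^{N_r}$. This is what Eq.~\eqref{eq:blocks} would give if $N_r$ eigenvalues were equal to one and the others vanished, so that all relevant pairs were pure. Restoration takes place when $N_r$ is of order one, however, and then the pairs are mixed.

The difference has three consequences. For $n>1$, Eq.~\eqref{eq:qp} replaces $c_r^2w_n(s_r)$ by $\frac{n}{2(n-1)}\ln s_r^{-1}$, which reproduces it to leading order in $M$ but not in general. For $n=1$, it predicts a tail $t^{-1}\ln t$, whereas Eq.~\eqref{eq:tail} has no logarithm. The logarithm is absent at fixed $\ell$ as well, because $I_1$ is smooth and even in $V$ near $V=0$, and $V=O(t^{-1/2})$. Finally, as $M\to\infty$ we have $H^{(n)}(X)\to\ln2$ at every $\tau$, while (I) shows that $F_n(\tau)\to0$ at large $\tau$ uniformly in $M\geq1$. The largest error of the quasiparticle formula thus tends to $\ln2$.

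\section{Validity of the quasiparticle picture for weak quenches}\label{sec:weak}
There is nevertheless a limit in which Eq.~\eqref{eq:qp} is exact, including its continuation to $n=1$. For any fixed $L_y$ not divisible by three, even or odd,
\begin{equation}
\boxed{\ \lim_{M\to0}\ \sup_{\ell\geq1}\ \sup_{t\geq0}\big|\Delta S_A^{(n)}(t)-H^{(n)}(X(t))\big|=0.\ }
\label{eq:main2}
\end{equation}
This includes the ballistic regime in which $M^2\ell$ and $t/\ell$ are fixed.

To prove it, note that all sectors are gapped. The symbol of $D$ is therefore smooth uniformly in $M$, and the symbol of $V$ is $O(M)$. The two symbols anticommute, so Eq.~\eqref{eq:hankel} gives $\|\{D,V\}\|_1=O(M)$. Put $Q=\bigoplus Q_g$. Then $\|Q\|=O(M)$ and $\|D-\bigoplus\Sigma_g\|=O(M^2)$.

Take a sequence with $M\to0$ and $\|Q\|_2^2\to\Lambda\in[0,\infty]$, along which $\ell$ is either bounded or divergent. In the first case $\Lambda=0$ and $X\to1$. In the second case, Eq.~\eqref{eq:norm} and $-\ln s^2=c^2[1+O(M^2)]$ give $X\to e^{-\Lambda/2}$. It remains to show that $I_n\to H^{(n)}(e^{-\Lambda/2})$.

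If $\Lambda=0$, Eq.~\eqref{eq:bks} for square roots gives $d(\Gamma_+,\Gamma_-)^2\leq4\|V\|_2^2+2\|\{D,V\}\|_1\to0$, so $I_n\to0$. If $\Lambda=\infty$, (II) gives $I_n\to\ln2$. Otherwise Eq.~\eqref{eq:band} verifies Eq.~\eqref{eq:IIIhyp} with $\bar s=1$, and Eqs.~\eqref{eq:III} and~\eqref{eq:B} give $I_n\to B_n(\infty,\Lambda/4)=H^{(n)}(e^{-\Lambda/2})$. This proves Eq.~\eqref{eq:main2}.

The condition on $L_y$ is necessary. If three divides $L_y$, Eq.~\eqref{eq:gs} shows that Eq.~\eqref{eq:main2} fails for $n=2$ and $t=0$ along $M=\mu/\ell$, for any sufficiently small fixed $\mu$.

\section{Absence and delay of inversion-symmetry restoration}\label{sec:flat}
We now fix $M>0$ and turn to the band at $k_y=\pi$, where $\varepsilon=1$. We write
\begin{equation}
s_0=(1+M^2)^{-1/2}=\tanh\gamma,\qquad c_0=Ms_0.
\end{equation}

For even $L_y$, the sector $g=0$ consists of decoupled dimers that join neighboring cells. The subsystem contains $\ell-1$ whole dimers and two unpaired sites. Each whole dimer is pure, and its states for $\pm M$ have an overlap of modulus $s_0$ at all times. The whole dimers together thus have overlap $Y=s_0^{\ell-1}$. By Eq.~\eqref{eq:DV}, the two unpaired sites have the correlation matrices $\pm v\sigma_z$, with $v=c_0\cos2t$. Their four configurations have probabilities $p_\pm$ equal to $(1\pm v)^2/4$, $(1\mp v)^2/4$, and twice $(1-v^2)/4$.

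In each configuration, the symmetrized state is a mixture of two pure states, with eigenvalues $\frac14[p_++p_-\pm\sqrt{(p_+-p_-)^2+4p_+p_-Y^2}]$. Its spectrum therefore consists of the numbers
\begin{equation}
\frac{1+v^2\pm\sqrt{4v^2+(1-v^2)^2Y^2}}{8},\qquad\frac{(1-v^2)(1\pm Y)}{8},
\label{eq:eight}
\end{equation}
each taken twice. The asymmetry $\Phi_n(t)$ of the flat sector is the R\'enyi entropy of these eight probabilities minus $2H^{(n)}(v)$. For example,
\begin{equation}
\Phi_2(t)=\ln2-\ln\bigg[1+(1+M^2)^{1-\ell}\Big(\frac{1-c_0^2\cos^22t}{1+c_0^2\cos^22t}\Big)^2\bigg].
\end{equation}

The states $\omega_\pm$ factorize over the sectors, the whole dimers, and the unpaired sites. Discarding factors cannot increase $I_n$. Moreover, by Eq.~\eqref{eq:vdc}, the sectors with $g>0$ converge to a common factor as $t\to\infty$. Hence, for every $\ell$ and every even $L_y$,
\begin{equation}
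\boxed{\ \Delta S_A^{(n)}(t)\geq\Phi_n(t)\geq H^{(n)}(s_0^{\ell-1})\ \text{ for all }t,\qquad\lim_{t\to\infty}\big[\Delta S_A^{(n)}(t)-\Phi_n(t)\big]=0.\ }
\label{eq:main3}
\end{equation}

As a function of $v$, $\Phi_n$ is analytic on $(0,1)$ and continuous on $[0,1]$. It equals $H^{(n)}(Y)<\ln2$ at $v=0$ and $\ln2$ at $v=1$, so it is not constant on any interval. The asymmetry thus has no long-time limit. It approaches an oscillation of period $\pi/2$ whose minimum is $H^{(n)}(s_0^{\ell-1})$. This confirms the absence of restoration found in Ref.~\cite{hara} and replaces the plateau $H^{(n)}(s_0^\ell)$ given there. It also shows that the asymmetry tends to $\ln2$ as $\ell\to\infty$, uniformly in $t$ and in even $L_y$.

For odd $L_y$ the flat sector is missing, but its neighbors control the two-dimensional limit. Let $\ell\to\infty$ and $L_y\to\infty$ through odd values, at arbitrary relative rates. Then
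\begin{equation}
\boxed{\ \sup_{t\geq0}\Big|\Delta S_A^{(n)}(t)-B_n\Big(\gamma,\frac{t_*}{t}\tanh n\gamma\Big)\Big|\to0,\qquad t_*=\frac{M^2\ell^2L_y\ln L_y}{8\pi^2}.\ }
\label{eq:main4}
\end{equation}
For $n=2$ the limiting curve is elementary,
\begin{equation}
\ln2-\ln\bigg[1+\exp\bigg(-\frac{16(1+M^2)}{(2+M^2)^2}\,\frac{t_*}{t}\bigg)\bigg].
\end{equation}

To prove Eq.~\eqref{eq:main4}, we note that the allowed couplings are $g=2\sin[\pi(2j+1)/2L_y]$ with $0\leq j\leq(L_y-1)/2$. Each occurs twice, except $g=2$. Consequently $g\geq2/L_y$, and
\begin{equation}
\sum_{k_y}\frac1g=\frac{L_y\ln L_y}{\pi}+O(L_y),\qquad\sum_{k_y:\,g>1/\ln L_y}\frac1g=O(L_y\ln\ln L_y).
\label{eq:sums}
\end{equation}
If $t/t_*\to\infty$, Eqs.~\eqref{eq:vdc} and~\eqref{eq:sums} give $\|V\|_2\to0$, and (I) applies. If $t/t_*\to0$, we sum Eq.~\eqref{eq:norm} over $g\leq1/2$. This bounds $\|V\|_2^2$ below by a constant times $\min(\ell,t_*/t)$, and (II) applies.

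If $t/t_*$ has a finite positive limit, let $Q$ be the direct sum of the $Q_g$ with $g\leq1/\ln L_y$. Equations~\eqref{eq:vdc} and~\eqref{eq:sums} give $\|V-Q-Q^\dag\|_2\to0$. In the retained sectors $\varepsilon\to1$ and $gt/\ell\to\infty$ uniformly, so Eq.~\eqref{eq:norm} yields
\begin{equation}
\|Q_g\|_2^2=[1+o(1)]\frac{c_0^2\ell^2}{2\pi gt},\qquad\|Q\|_2^2=[1+o(1)]\,4s_0^2\,\frac{t_*}{t}.
\end{equation}
Each $\|Q_g\|_2^2$ is $O(1/\ln L_y)$, and hence $\|Q\|\to0$. In these sectors $D$ differs from $s_0\Sigma_g$ by $O(g)$ in operator norm. Equation~\eqref{eq:band} therefore verifies Eq.~\eqref{eq:IIIhyp} with $\bar s=s_0$, and (III) gives Eq.~\eqref{eq:main4}.

At times of order $t_*$, each transverse sector is already symmetric on its own. The asymmetry is carried by one collective interband mode, spread over the nearly flat sectors. This mode has the effective inverse temperature $4\gamma=4\operatorname{arsinh}(1/M)$, and the pure-state form $H^{(n)}$ is its zero-temperature limit.

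\section{Conclusion}\label{sec:concl}
We have obtained the inversion asymmetry of a honeycomb stripe over the whole time axis, for the von Neumann entropy and all R\'enyi indices above one. At fixed odd circumference, the symmetry is restored on the scale $\ell^2$ by band-edge pairs in mixed states. In two dimensions the scale grows to $\ell^2L_y\ln L_y$, and the pairs merge into a thermal oscillator. At even circumference the asymmetry oscillates indefinitely. The quasiparticle formula is recovered for weak quenches without Dirac points.

We have not determined the scaling function for $M\sim1/\ell$ in the presence of Dirac points, where we only have the bound~\eqref{eq:gs}. We also give no convergence rates, and Eq.~\eqref{eq:sums} suggests that the two-dimensional limit is approached logarithmically slowly. Statements (I)--(III) do not refer to the lattice, so they can be applied to other $\mathbb Z_2$ symmetries of number-conserving Gaussian states.

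\appendix
\section{Derivation of statements (I) and (II)}\label{app:I}
The normalized power of a Gaussian state has the correlation matrix $f_n(\Gamma)$, where $f_n(x)=\tanh(n\operatorname{artanh}x)$. Let $\Gamma$ and $\Gamma'$ have eigenvalues $x_i$ and $y_j$, and let $P_{ij}$ be the squared overlaps of their eigenvectors. For any function $f$,
\begin{equation}
\|f(\Gamma)-f(\Gamma')\|_2^2=\sum_{ij}P_{ij}|f(x_i)-f(y_j)|^2.
\label{eq:double}
\end{equation}

The state with correlation matrix $\Gamma$ is purified by the half-filled Slater determinant with correlation matrix
\begin{equation}
\begin{pmatrix}\Gamma&\sqrt{1-\Gamma^2}\\ \sqrt{1-\Gamma^2}&-\Gamma\end{pmatrix}.
\end{equation}
The principal angles $\chi_k$ between the occupied spaces of two such determinants satisfy $\sum_k\sin^2\chi_k=d^2/4$. Their squared overlap is $\prod_k\cos^2\chi_k\geq1-d^2/4$. Taking the partial trace, we obtain $\|\rho-\rho'\|_1\leq d$.

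Now write $x=\cos\vartheta$ with $\vartheta\in[0,\pi]$. Equation~\eqref{eq:double} gives $d^2=\sum P_{ij}|e^{\im\vartheta_i}-e^{\im\vartheta'_j}|^2$. The map $f_n$ acts as $\tan(\tilde\vartheta/2)=\tan^n(\vartheta/2)$, and its derivative is $n\sin\tilde\vartheta/\sin\vartheta\leq n$. An arc is at most $\pi/2$ times its chord, so $f_n$ increases $d$ by at most a factor $\pi n/2$. This proves Eq.~\eqref{eq:d}.

For the second part of (I), put $\delta=(1-\beta)/2$. A unit eigenvector $e$ of $D\pm V$ with $|x_i|>1-\delta$ has $\|Ve\|\geq\delta$, so there are at most $\|V\|_2^2/\delta^2$ such eigenvalues. For these we use $|\sqrt{1-x^2}-\sqrt{1-y^2}|^2\leq2|x-y|$ and the Cauchy--Schwarz inequality. For the others, the same quantity is at most $4|x-y|^2/\delta$. Equation~\eqref{eq:double} then gives $d^2\leq(1+4/\delta)\epsilon^2+2\|V\|_2\epsilon/\delta$.

For (II), we apply Eq.~\eqref{eq:double} to $\Gamma_+$ and $\Gamma_-$:
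\begin{equation}
\sum_{ij}P_{ij}(x_i-y_j)^2=4\|V\|_2^2,\qquad\sum_{ij}P_{ij}(x_i-y_j)^2(x_i+y_j)^2=4\|\{D,V\}\|_2^2\leq16\beta^2\|V\|_2^2.
\end{equation}
The terms with $|x_i+y_j|\leq1+\beta$ thus carry at least a fraction $1-4\beta^2/(1+\beta)^2>0$ of the first sum. On this compact region, the divided difference of $f_n$ is continuous and positive. Hence $Y=f_n(\Gamma_+)-f_n(\Gamma_-)$ satisfies $\|Y\|_2\to\infty$.

The means of $\Psi^\dag Y\Psi$ in $\omega_+$ and $\omega_-$ differ by $\|Y\|_2^2/2$. By Wick's theorem, its variances are at most $\|Y\|_2^2$. Chebyshev's inequality gives a spectral projector $\Pi$ of this observable with $\Tr\omega_+\Pi\to1$ and $\Tr\omega_-\Pi\to0$. The two states then approach, in trace norm, their normalized compressions to $\Pi$ and $1-\Pi$. These are orthogonal, so $I_n\to\ln2$.

\section{Derivation of Eq.~\eqref{eq:III}}\label{app:III}
We work in the eigenbasis of $\Gamma_+$, with eigenvalues $x_i$. Since $\|VQ\|_2$ and $\|QV\|_2$ are at most $\|V\|_2\|Q\|\to0$, Eq.~\eqref{eq:IIIhyp} implies
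\begin{equation}
\sum_{ij}|Q_{ij}|^2\big[(x_i+\bar s)^2+(x_j-\bar s)^2\big]\to0.
\label{eq:conc}
\end{equation}
Thus $\sum|Q_{ij}|^2f(x_i,x_j)\to\Lambda f(-\bar s,\bar s)$ for every continuous $f$.

We first replace $\Gamma_-$ by a rotation of $\Gamma_+$. Let $K=(Q^\dag-Q)/2\bar s$ and $\Gamma'=e^{2K}\Gamma_+e^{-2K}$. Equation~\eqref{eq:IIIhyp} gives $\|[K,\Gamma_+]+V\|_2\to0$. The double commutator tends to zero in $\|\cdot\|_2$ because $\|K\|\to0$. By Taylor's formula, $\|\Gamma'-\Gamma_-\|_2\to0$.

If $\|D\|\leq\beta$, (I) now gives $d(\Gamma_-,\Gamma')\to0$. In the other case, let $\Theta_\pm=\sqrt{1-\Gamma_\pm^2}$. Equation~\eqref{eq:bks} gives $\|\Theta_+-\Theta_-\|_2^2\leq2\|\{D,V\}\|_1\to0$. Equation~\eqref{eq:conc} with $\bar s=1$ gives $\|e^{2K}\Theta_+e^{-2K}-\Theta_+\|_2\leq4\|\Theta_+K\|_2\to0$. So again $d(\Gamma_-,\Gamma')\to0$.

Write $\omega=\omega_+$ and $s_n=\tanh n\gamma$, and define
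\begin{equation}
\sfb=\frac{\Psi^\dag Q\Psi-\Tr(\omega\Psi^\dag Q\Psi)}{\sqrt{\Lambda s_n}},\qquad U(x)=e^{x(\sfb^\dag-\sfb)},\qquad\alpha=\frac{\sqrt{\Lambda s_n}}{2\bar s}.
\end{equation}
Up to a phase, $U(2\alpha)=e^{2\Psi^\dag K\Psi}$. By (I), it is therefore enough to evaluate $I_n$ on the states $U(\zeta)\omega U(\zeta)^\dag$ with $\zeta\in\{0,2\alpha\}$.

The operator $\sfb$ behaves like a thermal boson in two respects. Let $p_i=[1-f_n(x_i)]/2$ be the occupations in $\omega$, and let $z=(1-s_n)/(1+s_n)=e^{-2n\gamma}$. Wick's theorem and Eq.~\eqref{eq:conc} give the first property,
\begin{equation}
\|\sfb\,\omega^{1/2}-z\,\omega^{1/2}\sfb\|_2^2=\sum_{ij}\frac{|Q_{ij}|^2}{\Lambda s_n}\Big[\sqrt{p_j(1-p_i)}-z\sqrt{p_i(1-p_j)}\Big]^2\to0.
\label{eq:kms}
\end{equation}
For the second, we write
\begin{equation}
U(x)^\dag\sfb\,U(x)=\sfb+x+\mathcal R_x,\qquad\mathcal R_x=\int_0^xdx'\,U(x')^\dag\big([\sfb,\sfb^\dag]-1\big)U(x').
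\end{equation}
The operator $U(x')^\dag[\sfb,\sfb^\dag]U(x')$ is quadratic, and its one-body matrix is a unitary conjugate of $[Q,Q^\dag]/\Lambda s_n$. Its variance in $\omega$ is thus $O(\|Q\|^2)$. The conjugation changes that matrix by $O(\|Q\|\,\|Q\|_2^2)$ in trace norm. Its mean is therefore $\sum|Q_{ij}|^2(p_i-p_j)/\Lambda s_n+o(1)$, which tends to one. Hence, uniformly for bounded $x$,
\begin{equation}
\|\mathcal R_x\,\omega^{1/2}\|_2\to0.
\label{eq:ccr}
\end{equation}

We now attach an oscillator in the state $\omega_B\propto z^{2\sfa^\dag\sfa}$, which is the vacuum if $z=0$, and transfer the displacement to it. Let
\begin{equation}
\Xi=\omega^{1/2}\otimes\omega_B^{1/2},\qquad G=\sfa^\dag\sfb-\sfb^\dag\sfa,\qquad W(y)=e^{y(\sfa^\dag-\sfa)}.
\end{equation}
Since $\omega_B^{1/2}\sfa^\dag=z\,\sfa^\dag\omega_B^{1/2}$, Eq.~\eqref{eq:kms} gives $\|[G,\Xi]\|_2\to0$. Set $x=\zeta\cos\theta$, $y=\zeta\sin\theta$, $\mathcal U=U(x)W(y)$, and $\Xi_\theta=\mathcal U\,\Xi\,\mathcal U^\dag$. Direct substitution gives
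\begin{equation}
\mathcal U^\dag G\,\mathcal U=G+\mathcal U^\dag\partial_\theta\mathcal U+\mathcal R_x(\sfa^\dag-\sfa).
\end{equation}
Together with Eq.~\eqref{eq:ccr}, this yields, uniformly in $\theta$,
\begin{equation}
\|\partial_\theta\Xi_\theta-[G,\Xi_\theta]\|_2=\|[G+\mathcal R_x(\sfa^\dag-\sfa),\Xi]\|_2\to0.
\end{equation}
The differentiations are legitimate because $\sfb$ is a finite matrix and the oscillator states have all moments finite.

Integrating from $0$ to $\pi/2$, we find $\|e^{\pi G/2}\Xi_0e^{-\pi G/2}-\Xi_{\pi/2}\|_2\to0$. Squaring these operators gives
\begin{equation}
\big\|e^{\pi G/2}\big[U(\zeta)\omega U(\zeta)^\dag\otimes\omega_B\big]e^{-\pi G/2}-\omega\otimes W(\zeta)\omega_BW(\zeta)^\dag\big\|_1\to0.
\end{equation}
The unitary $e^{\pi G/2}$ is the same for both values of $\zeta$. Hence $I_n$ converges to its value on $\omega_B$ and $W(2\alpha)\omega_BW(2\alpha)^\dag$. After a common displacement by $-\alpha$, these are the normalized $n$th powers of the states~\eqref{eq:osc}. This proves Eq.~\eqref{eq:III}.

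\section{Derivation of Eqs.~\eqref{eq:norm}--\eqref{eq:fresnel}}\label{app:T}
We use two elementary facts about a smooth symbol $f$ with Fourier coefficients $f_x$. A shift by $x$ moves at most $|x|$ cells out of the interval. Thus, for any bounded symbol $\tilde f$,
\begin{equation}
\|\T[f]\T[\tilde f]-\T[f\tilde f]\|_1\leq\sup_q\|\tilde f(q)\|\sum_x|x|\,\|f_x\|_1,
\label{eq:hankel}
\end{equation}
and the same holds in the reverse order. Next, let $e_x=e^{\im q_rx}w_x$ be supported in the interval. Parseval's identity and $\|f(q)-f(q_r)\|\leq C|e^{\im(q-q_r)}-1|$ give
\begin{equation}
\|\T[f]e-f(q_r)e\|^2\leq C^2\sum_{x\in\mathbb Z}\|w_{x+1}-w_x\|^2.
\label{eq:slow}
\end{equation}

For $g$ bounded away from $1$ and bounded $M$, the amplitude $f=c\,u_-u_+^\dag$ and each of its derivatives are $O(M)$. The function $(\varepsilon-1)/g=(g+2\cos q)/(1+\varepsilon)$ is smooth uniformly down to $g=0$. Its derivative $-\sin q/\varepsilon$ has only the simple zeros $0$ and $\pi$. This gives the order of magnitude of the integral in Eq.~\eqref{eq:norm}, and it makes the following estimates uniform in terms of $gt$.

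Suppose first that $gt\leq\ell^{7/5}$. Using $(\ell-|x|)_+=\int_{\mathbb R}dp\,e^{\im px}(1-\cos\ell p)/\pi p^2$, we find
\begin{equation}
\|Q_g\|_2^2=\int_{\mathbb R}dp\,\frac{1-\cos\ell p}{\pi p^2}\int\frac{dq}{2\pi}\Tr\big[f(q+\tfrac p2)^\dag f(q-\tfrac p2)\big]e^{2\im t[\varepsilon(q-p/2)-\varepsilon(q+p/2)]}.
\end{equation}
Replacing the inner integrand by $c^2e^{-2\im tp\varepsilon'}$ produces the integral in Eq.~\eqref{eq:norm}. The pointwise error is $O(M^2\min(1,|p|+gt|p|^3))$, so the total error is $O(M^2[1+\ln\ell+(gt)^{1/3}])=O(M^2\ell^{7/15})$. The main term is at least of order $M^2\ell^{3/5}$, which proves Eq.~\eqref{eq:norm}. Since $(h/\varepsilon)f=-f$ and $f(h/\varepsilon)=f$, Eq.~\eqref{eq:hankel} bounds the left-hand side of Eq.~\eqref{eq:band} by $O(M)$. This proves that equation as well.

Suppose next that $gt\geq\ell^{7/5}$. For $|x|\leq\ell$, the phase $qx+2t\varepsilon$ has two nondegenerate stationary points, within $O(\ell/gt)$ of $0$ and $\pi$. Because $\varepsilon$ is even about each edge, the stationary values are
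\begin{equation}
q_rx+2t\varepsilon_r-\frac{x^2}{4t\varepsilon_r''}+O\Big(\frac{\ell^4}{(gt)^3}\Big),
\end{equation}
and the last term is $O(\ell^{-1/5})$. The stationary-phase formula~\cite{stein} gives the entries in Eq.~\eqref{eq:fresnel}, each with an error $O(M\ell^{-1/5}/\sqrt{gt})$. Summing the squared errors proves that equation.

We have $\|Z_r\|_2^2=N_r$. The cross term of the two edges is $O(1/gt)$ times a sum of the form $\sum_x(\ell-|x|)_+(-1)^xe^{\im Cx^2/gt}$, with $C$ bounded. Pairing consecutive terms bounds this sum by $O(\ell+\ell^3/gt)=o(\ell^2)$. Thus $\|Q_g\|_2^2=[1+o(1)]\sum c_r^2N_r$. Linearizing $\varepsilon'$ at the edges shows that the integral in Eq.~\eqref{eq:norm} has the same asymptotic value. Equation~\eqref{eq:band} follows by applying Eq.~\eqref{eq:slow} to the columns and rows in Eq.~\eqref{eq:fresnel}, where the relative error is $O(\ell^{-1/2}+\ell/gt)$.

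For $g=1$ and fixed $M$, we continue $\varepsilon=2\cos(q/2)$ and $\phi=q/2$ to a circle of length $4\pi$. The shift $q\to q+2\pi$ reverses $\varepsilon$ and exchanges $u_\pm$. An entry of $V_1$ is therefore the integral of the smooth function $e^{\im qx+2\im t\varepsilon}f/2\pi$ over this circle. The stationary points near $0$ and $2\pi$ give the $q_r=0$ term and its Hermitian conjugate, as claimed.

Finally, we prove Eq.~\eqref{eq:vdc}. We have $\varepsilon\varepsilon'=-g\sin q$ and $\varepsilon\varepsilon''=-g\cos q-\varepsilon'^2$. Where $|\varepsilon'|\leq g/6$, these give $|\sin q|\leq1/2$ and then $|\varepsilon''|\geq g/4$. Elsewhere, $|x+2t\varepsilon'|\geq gt/6$ for $|x|\leq\ell\leq gt/6$. The conditions $|\varepsilon'|=g/6$ and $\varepsilon''=0$ are quadratic equations in $\cos q$. The zone therefore splits into a bounded number of intervals on which $\varepsilon'$ is monotone and one of the two bounds holds.

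The amplitude $f$ has bounded variation uniformly in $g$, because $c$ is monotone on each half of the zone and the total variation of $\phi$ is at most $2\pi$. Van der Corput's lemma~\cite{stein} bounds such an integral by $C\lambda^{-1/k}$ when the $k$th derivative of the phase has modulus at least $\lambda$, with a monotone first derivative required for $k=1$. Using $k=1$ and $k=2$, we find that every entry of $Q_g$ is $O((gt)^{-1/2})$. This gives Eq.~\eqref{eq:vdc}.

\section{Derivation of Eq.~\eqref{eq:tail}}\label{app:tail}
Expanding the exponential in the kernel of $\mathcal K_N$ shows that this operator is $\sqrt N$ times a rank-one projector, up to $O(N^{3/2})$ in trace norm. Hence $\lambda_0=N+O(N^2)$ and $\sum_{j\geq1}\sqrt{\lambda_j}=O(N^{3/2})$.

The operator $\omega_\pm^{1/n}$ is a tensor product of factors $\rho_\pm/\|\rho_\pm\|_n$, each of which is Lipschitz in $\kappa$. Setting $\kappa_{rj}=0$ for all $j\geq1$, one factor at a time, changes it by $O(\tau^{-3/2})$ in $\|\cdot\|_n$. By Eq.~\eqref{eq:In} and the continuity bound for $I_1$, this changes $F_n$ by $O(\tau^{-3/2}\ln\tau)$.

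Finitely many pairs remain, and their states have full rank at $\kappa=0$. The asymmetry is therefore smooth in the $\kappa_{r0}$. It is even in each of them, since a common unitary reverses the sign of any one. To second order it is thus a sum of single-pair terms.

For one pair, symmetrizing Eq.~\eqref{eq:pair} replaces the eigenvalues $(1+\eta^2\pm2\eta)/4$ by $(1+\eta^2\pm2s)/4$ and leaves the other two unchanged. We have $\eta-s=\kappa^2/2s+O(\kappa^4)$ and $\Tr\rho_\pm^n=4^{-n}[(1+\eta)^n+(1-\eta)^n]^2$. The asymmetry of the pair is then $\kappa^2w_n(s)+O(\kappa^4)$, both for $n>1$ and for $n=1$. Inserting $\kappa_{r0}^2=c_r^2m_r/4\pi\tau+O(\tau^{-2})$ gives Eq.~\eqref{eq:tail}.

\end{document}
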